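\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand\ab[1]{\lvert#1\rvert}

\title{Short proofs for Ramsey numbers upon vertex deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r(G)$ denote the two-color Ramsey number of a graph $G$. Refuting a conjecture of Conlon, Fox, and Sudakov, Wigderson showed that for every $n\geq 16$, the removal of one vertex can lower a Ramsey number from more than $\frac13 n\log_2 n$ to $n$. We give a two-paragraph proof that quotes no other result and yields the constant $\frac12$ for all $n\geq 2$. It is a streamlining of Wigderson's argument and uses the same construction.

We also shorten the proofs of his two companion results, on upper bounds and on balanced colorings. The common tool is a double count: if a coloring has no monochromatic $G$, then one of its colors has maximum degree below $3r(G-v)$.
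\end{abstract}

\section{Introduction}
For a graph $G$, write $r(G)$ for its Ramsey number, the least $N$ such that $G$ appears in one color whenever the edges of $K_N$ are colored red and blue. In their work on Ramsey numbers of random graphs, Conlon, Fox, and Sudakov \cite{CFS} proposed that no single vertex has much influence on this quantity.

\begin{conj}[{\cite[Conjecture 5.1]{CFS}}]\label{conj:cfs}
The ratio $r(G)/r(G-v)$ is bounded by an absolute constant, over all graphs $G$ and all vertices $v$ of $G$.
\end{conj}

They confirmed this for graphs of any fixed positive density, and bounded the ratio by $2n$ for graphs on $n+1$ vertices. Wigderson \cite{W} showed that the conjecture is false in general. Our purpose is to prove his theorem as directly as we can, in the following slightly stronger form. Logarithms are to base $2$ throughout.

\begin{thm}\label{thm:main}
For every $n\geq 2$, there are a graph $G$ on $n+1$ vertices and a vertex $v$ of $G$ such that $H=G-v$ satisfies
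\[
r(H)=n \qquad\text{and}\qquad r(G)>\tfrac12 n\log n.
\]
\end{thm}

In \cite[Theorem 1.2]{W}, the constant is $\frac13$ and the range is $n\geq16$. The proof there, which is the only earlier one we know, is already short. It consists of two lemmas, an appeal to the bound $r(K_k)\leq 4^k$ of Erd\H os and Szekeres \cite{ES}, and the estimate $\lfloor\frac12\log n\rfloor\geq\frac13\log n$ for $n\geq 16$. We instead run the classical halving process on $K_n$ until no vertex remains. This lets us round up, so that the quoted bound, the numerical estimate, and the restriction on $n$ all disappear. The simplification is a modest one: the construction and the strategy are Wigderson's, and we have not found a proof that works on a different principle.

There is more to save in the two results that accompany the counterexample in \cite{W}. One of them limits how large the ratio can be.

\begin{thm}[{\cite[Theorem 1.3]{W}}]\label{thm:upper}
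If $G$ has $n+1\geq 3$ vertices and $H=G-v$, then
\[
r(G)\leq 27\sqrt{n\log n}\cdot r(H).
\]
\end{thm}

The constant is left unspecified in \cite{W}. For the other result, call a coloring of $E(K_{r(G)-1})$ with no monochromatic $G$ a \emph{Ramsey coloring} for $G$. Following \cite{W}, we say that $G$ is \emph{$\varepsilon$-Ramsey-balanced} if it has a Ramsey coloring in which each color receives at least an $\varepsilon$-fraction of the edges.

\begin{prop}\label{prop:balanced}
If $0<\varepsilon\leq\frac12$, the graph $G$ is $\varepsilon$-Ramsey-balanced, and $H=G-v$, then
\[
r(G)\leq\frac3\varepsilon\cdot r(H).
\]
\end{prop}

Wigderson \cite[Proposition 1.4]{W} obtains this with $4$ in place of $3$. He uses a lemma of Kam\v cev and M\"uyesser, whose proof involves a case distinction, a reverse Jensen inequality, and a count of two-colored paths. We replace these by one count of the edges between the two neighborhoods of a vertex (Lemma \ref{lem:sparse}). The same lemma drives our proof of Theorem \ref{thm:upper}.

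We prove Theorem \ref{thm:main} in Section \ref{sec:main}, which is independent of everything else. Theorem \ref{thm:upper} is proved in Section \ref{sec:upper} and Proposition \ref{prop:balanced} in Section \ref{sec:balanced}. Section \ref{sec:conclusion} records some features that every proof of Theorem \ref{thm:main} must share.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
Put $k=\lceil\frac12\log n\rceil$. Let $G$ be a star with $n$ leaves, $k$ of which have been joined to form a clique, and let $H$ be $G$ with the center removed. The coloring below is the standard one of Chv\'atal and Harary \cite{CH}, also used in \cite{W}, and the halving process is the textbook form of the argument in \cite{ES}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Color a pair from $\{1,\dots,kn\}$ red if its members are congruent modulo $k$, and blue otherwise. No number has $n$ red neighbors, and any $k+1$ numbers include a red pair. Since $G$ contains both $K_{1,n}$ and $K_{k+1}$, it appears in neither color. Hence $r(G)>kn\geq\frac12 n\log n$.

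Now take any two-coloring of $E(K_n)$. Pick a vertex, pass to the larger of its red and blue neighborhoods (either one in a tie), and repeat until nothing is left. Each step takes $s$ vertices to at least $\lfloor s/2\rfloor$, so there are at least as many steps as $n$ has binary digits, which is more than $\log n$. Thus some color is chosen in at least $k$ steps, and the vertices picked in those steps form a clique of that color. Since $H$ is $K_k$ together with $n-k$ isolated vertices, $r(H)=n$.
\end{proof}

\section{Upper bounds}\label{sec:upper}
The \emph{degeneracy} of a graph is the largest minimum degree of any of its subgraphs. If it equals $d$, then by repeatedly removing a vertex of minimum degree and reversing the order, we can list the vertices so that each has at most $d$ earlier neighbors.

As in \cite{W}, we obtain Theorem \ref{thm:upper} by playing two estimates against each other. One says that a large ratio $r(G)/r(H)$ forces $r(G)$ to be large, and the other that it forces $r(G)$ to be small.

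\begin{prop}\label{prop:two}
Let $G$ have $n+1\geq3$ vertices and degeneracy $d$, let $H=G-v$, and put $\rho=r(G)/r(H)$. Then
\begin{equation}\label{eq:first}
\rho\leq 3d+2\leq 11\log r(G)
\end{equation}
and
\begin{equation}\label{eq:second}
\log r(G)\leq\left(\frac{24n}{\rho}+2\right)\log(n+1).
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Since $d\leq n$ and $n\geq2$, the first inequality in \eqref{eq:first} gives $\rho\leq4n$. Combining \eqref{eq:first} with \eqref{eq:second} and multiplying by $\rho$, we get
\[
\rho^2\leq 11(24n+2\rho)\log(n+1)\leq 352\,n\log(n+1)\leq 27^2\,n\log n.\qedhere
\]
\end{proof}

The main tool for Proposition \ref{prop:two} is the next lemma. The observation that opens its proof is due to Conlon, Fox, and Sudakov \cite{CFS}. The rest is an instance of a principle familiar in structural graph theory, that a graph whose vertices all have nearly the same neighborhood is nearly empty or nearly complete; compare the treatment of near-twins in \cite{GHOLR}.

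\begin{lem}\label{lem:sparse}
Let $H=G-v$. If a two-coloring of a complete graph has no monochromatic $G$, then one of the colors has maximum degree at most $3r(H)-2$.
\end{lem}
\begin{proof}
Put $t=r(H)-1$. For any vertices $x$ and $y$, at most $t$ vertices are joined to $x$ in red and to $y$ in blue. Otherwise these vertices would contain a monochromatic $H$, which $x$ or $y$ would extend to a monochromatic $G$.

Fix a vertex $u$ with red neighborhood $R$ and blue neighborhood $B$, naming the colors so that $\ab R\leq\ab B$. By the previous paragraph, every vertex sends at most $t$ red edges to $B$ and at most $t$ blue edges to $R$. Counting the edges between $R$ and $B$ gives
\[
\ab R\ab B\leq t\ab R+t\ab B\leq 2t\ab B.
\]
Thus $\ab R\leq2t$ (if $B$ is empty, so is $R$). Any vertex now has at most $t$ red neighbors in $B$ and at most $2t+1$ in $R\cup\{u\}$, for a total of at most $3r(H)-2$.
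\end{proof}

The only result we quote is the off-diagonal bound of Erd\H os and Szekeres.

\begin{lem}[\cite{ES}]\label{lem:es}
For integers $n,s\geq0$, a two-colored complete graph with no red $K_{n+1}$ and no blue $K_{s+1}$ has fewer than $\binom{n+s}{s}\leq(n+1)^s$ vertices.
\end{lem}

We prove \eqref{eq:first} by greedy embedding and a random coloring, following \cite{W}. For \eqref{eq:second} we use the maximum-clique argument of Erd\H os and Szemer\'edi \cite{ESz}. Their theorem is quoted in \cite{W}, but with Lemma \ref{lem:sparse} available it is quicker to argue directly.

\begin{proof}[Proof of Proposition \ref{prop:two}]
Let $m=r(H)\geq n$ and $N=r(G)-1$, and fix a Ramsey coloring for $G$. By Lemma \ref{lem:sparse}, we may assume that all red degrees are below $3m$.

Try to embed $G$ in blue one vertex at a time, in an order in which each vertex has at most $d$ earlier neighbors. At each step, at most $n$ vertices of $K_N$ are already used, and at most $3dm$ are joined in red to the image of an earlier neighbor. The attempt must fail, so $N\leq n+3dm$. Hence $r(G)\leq(3d+2)m$.

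If $d\geq1$, then $G$ has a subgraph $F$ with $p\geq2$ vertices and at least $dp/2$ edges. A uniformly random coloring of $E(K_{r(G)})$ always contains a monochromatic $F$, while the expected number of such copies is at most $r(G)^p\,2^{1-dp/2}$. This quantity is therefore at least $1$, which gives $d\leq2\log r(G)+1$. The same inequality is trivial for $d=0$. Thus $3d+2\leq6\log r(G)+5\leq11\log r(G)$, and \eqref{eq:first} is proved.

For \eqref{eq:second}, let $s=\lfloor12n/\rho\rfloor$ and let $A$ be a largest blue clique. There is no monochromatic $K_{n+1}$, so $\ab A\leq n$. Since $\rho m=N+1\leq2N$, the number of red edges meeting $A$ is at most
\[
3mn\leq\frac{6nN}{\rho}<\frac{(s+1)N}{2}.
\]
Consequently, more than $N/2$ vertices have at most $s$ red neighbors in $A$. Sort those that lie outside $A$ according to their set $S$ of red neighbors in $A$. This gives at most $(n+1)^s$ classes. No class contains a blue $K_{s+1}$, since together with $A\setminus S$ it would form a blue clique larger than $A$. By Lemma \ref{lem:es}, each class has fewer than $(n+1)^s$ vertices. Therefore
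\[
\frac N2<n+(n+1)^{2s}\leq(n+1)^{2s+1}.
\]
It follows that $r(G)=N+1\leq(n+1)^{2s+2}$, which implies \eqref{eq:second}.
\end{proof}

\section{Ramsey-balanced graphs}\label{sec:balanced}
Lemma \ref{lem:sparse} bounds every degree in one of the colors, so it also bounds the density of that color.

\begin{proof}[Proof of Proposition \ref{prop:balanced}]
By assumption, $G$ has a Ramsey coloring in which both colors have average degree at least $\varepsilon(r(G)-2)$. Lemma \ref{lem:sparse} gives $\varepsilon(r(G)-2)\leq3r(H)-2$, and hence $\varepsilon\, r(G)\leq3r(H)$.
\end{proof}

Wigderson deduced that for his graphs, every Ramsey coloring has a color of density $o(1)$. Lemma \ref{lem:sparse} shows that this imbalance occurs at every vertex. Indeed, a Ramsey coloring for the graph $G$ of Section \ref{sec:main} has $N\geq\frac12n\log n$ vertices, and one of its colors has maximum degree less than $3n\leq6N/\log n$.

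\section{Concluding remarks}\label{sec:conclusion}
The results of Section \ref{sec:upper} restrict what any other proof of Theorem \ref{thm:main} could look like. Suppose that $H=G-v$ satisfies $r(H)=n$ and $r(G)>\frac13n\log n$. By \eqref{eq:first}, the degeneracy of $G$ exceeds $\frac19\log n-1$, so $H$ has a subgraph of minimum degree greater than $\frac19\log n-2$. Every proof therefore establishes that some graph of logarithmic minimum degree is unavoidable in two-colorings of $E(K_n)$. In Section \ref{sec:main}, this is the role of the halving process. Moreover, by Lemma \ref{lem:sparse}, any coloring that certifies the lower bound on $r(G)$ has a color of maximum degree below $3n$, as the coloring by residues does.

The order $n\log n$ in Theorem \ref{thm:main} cannot be improved, a fact that is implicit in \cite{W}. To see this, write \eqref{eq:first} as $\rho\leq11\log\rho+11\log r(H)$, which forces $\rho=O(\log r(H))$.

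In terms of the number of vertices, Theorems \ref{thm:main} and \ref{thm:upper} leave the same gap as \cite{W}, between $\log n$ and $\sqrt{n\log n}$. Our proof of \eqref{eq:second} uses only that $G$ is a subgraph of $K_{n+1}$. Dragani\'c and Sudakov \cite[Theorem 1.10]{DS} have recently extended the Erd\H os--Szemer\'edi theorem to sparse graphs, and their result is the natural substitute for this step if one wants a better bound rather than a short proof.

\end{document}
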